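# UNIVERSAL TIGHTNESS FOR GAUSSIAN FREE FIELD CLUSTERS, UP TO A SIGN

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang recently showed that Hutchcroft's universal tightness theorem fails for the level sets of the Gaussian free field on two-dimensional slabs. We prove that it holds on the cable system of every transient weighted graph, and at every level, once clusters on both sides of the level are counted. The volume of the largest such cluster, divided by its mean, has an exponential upper tail and a polynomial lower tail, with absolute constants. Consequently, the probability $\frac12$ with which tightness fails on slabs is the worst possible on any graph. We also extend Zhang's limit law to arbitrary graphs with asymptotically constant correlations. On slabs, we replace the known polynomial tails by a sharp Gaussian upper tail and by a log-normal lower tail, which is sharp in the planar case.

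## 1 Introduction

For Bernoulli percolation on any weighted graph, Hutchcroft [H, Theorem 2.2] proved that the largest intersection of a cluster with a given finite set is comparable to its mean. His tail bounds do not depend on the graph, the set or the parameter. For the cable-graph Gaussian free field $\varphi$, tightness has so far been obtained by first determining the order of the volume. This was done in [DPR2, CD1] on $\mathbb Z^d$, $3\le d\le5$, where the clusters are now known to have a scaling limit [CD2]. The results of [DPR2, DPR3] cover graphs with polynomial volume growth and Green's function decay, under a one-arm estimate expressing low dimension. On $\mathbb Z^6$, the bounds of [DPR2] leave a subpolynomial gap.

Zhang [Z] discovered that no universal statement of this kind holds for $\{\varphi\ge0\}$. On slabs, according to the behaviour of a ratio of capacities, the largest cluster in a ball is either tight with polynomial tails, or negligible compared with its mean with asymptotic probability $\frac12$.

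We show that the sign is the only obstruction. The largest cluster of either sign is universally tight, with no assumption on the geometry and no knowledge of its order of magnitude.

Let $\mathcal G$ be a connected, locally finite, transient weighted graph, possibly with killing. Let $\widetilde G$ be its cable system, $g$ the Green's function and $\varphi$ the free field on $\widetilde G$. Let $\mu\neq0$ be a measure carried by finitely many vertices, for instance the counting measure of a ball. For $a\in\mathbb R$, set

$$
M^a=\max\{\mu(\mathscr C):\mathscr C\text{ a component of }\{\varphi\ge a\}\},\qquad
\widehat M^a=\max\{\mu(\mathscr C):\mathscr C\text{ a component of }\{\varphi\ne a\}\},
$$

with $\max\emptyset=0$. We write $M=M^0$. As in [H], connections may use the whole graph.

### 1.1 Universal tightness and mixture limits

**Theorem 1.1.** *There are absolute constants $c,C\in(0,\infty)$ such that, for all $\mathcal G$, $\mu$, $a\in\mathbb R$ and $t\ge1$,*

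$$
\mathbb P\big(\widehat M^a\ge t\,\mathbb E[\widehat M^a]\big)\le Ce^{-ct},\qquad
\mathbb P\big(\widehat M^a\le t^{-1}\mathbb E[\widehat M^a]\big)\le Ct^{-1/5}.\tag{1.1}
$$

This determines what can happen to the level sets themselves. Let $Y_1\ge Y_2\ge\cdots$ be the $\mu$-weights of the components of $\{\varphi\neq0\}$, padded with zeros.

**Corollary 1.2.**

*(i) For all $\mathcal G$, $\mu$, $a\le0$ and $t\ge1$, with absolute constants,*

$$
\mathbb P\big(M^a\ge t\,\mathbb E[M^a]\big)\le Ce^{-ct},\qquad
\mathbb P\big(M^a\le t^{-1}\mathbb E[M^a]\big)\le\tfrac12+Ct^{-1/5}.
$$

*(ii) Every sequence of pairs $(\mathcal G,\mu)$ has a subsequence along which $(Y_i/\mathbb E[M])_{i\ge1}$ converges in law. The number $\mathcal N$ of non-zero terms of the limit is a.s. at least $1$. Along this subsequence $M/\mathbb E[M]$ converges in law, and the limit has mass $\mathbb E[2^{-\mathcal N}]$ at $0$.*

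Thus the critical level set is tight exactly when $\mathcal N=\infty$ a.s., and the value $\frac12$ appears exactly when $\mathcal N=1$ a.s. Part (i) cannot hold for $a>0$, as one sees by taking $\mu$ to be a point mass.

The next result gives a general condition for $\mathcal N=1$. Let $\mu$ be a probability measure, and define

$$
\rho_{xy}=\frac{g(x,y)}{\sqrt{g(x,x)g(y,y)}},\qquad
\bar\rho=\iint\rho\,d\mu\,d\mu,\qquad
\Delta^2=\iint\Big(\frac{\rho}{\bar\rho}-1\Big)^2d\mu\,d\mu .
$$

Put $\hat\varphi_x=\varphi_x/\sqrt{g(x,x)}$. Then $Z=\bar\rho^{-1/2}\int\hat\varphi\,d\mu$ is standard normal. Let $\sigma^2=\bar\rho/(1-\bar\rho)\in(0,\infty]$ and $\vartheta(z)=2\Phi(\sigma z)-1$, where $\Phi$ is the normal distribution function.

**Theorem 1.3.** *Along any sequence of pairs $(\mathcal G,\mu)$ with $\Delta\to0$,*

$$
\mathbb E\big[(M-\vartheta(Z)_+)^2\big]=o(\bar\rho),\qquad \mathbb E[Y_2^2]=o(\bar\rho),\qquad \mathbb E[M]\sim\tfrac1\pi\arctan\sigma .
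$$

These are the limit laws found on slabs in [Z, Theorem 1.2]. Zhang's condition (AntiCon) implies $\Delta\to0$; see Remark 7.1.

We do not claim that the exponent $\frac15$ in (1.1) is optimal. It cannot exceed $1$, and we leave open whether $1$ is correct. The upper tail in (1.1) is optimal up to a logarithm in the exponent. See Remark 5.3 for both points.

### 1.2 One path can carry a cluster

**The problem.** Hutchcroft cuts a large cluster into many edge-disjoint connected pieces and applies the BK inequality. Our clusters are those of a Poisson process of paths, so BK applies to pieces that use distinct paths. However, a single long path may join arbitrarily many small clusters.

**The remedy: crowns.** We show deterministically that nothing else can go wrong. If there are few disjoint heavy pieces, then deleting a few paths shatters almost all of the large clusters into light ones. These paths can be chosen to form a *crown*, and there are few crowns. This step is inspired by the balanced crown decomposition of Casel, Friedrich, Issac, Niklanovits and Zeif [CFINZ].

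**Shortening a crown.** We then show that a crown which collects much weight is exponentially less likely than one which collects little. We keep the two ends of each path, enough to certify a crown, and estimate the weight collected in between. By Dynkin's isomorphism, the kernel which runs a path until it creates a heavy cluster is the compression of an indicator function to the first Wiener chaos. Gaussian anticoncentration gives this operator a spectral gap on every graph.

### 1.3 Application: sharp tails on slabs

We now turn to the exact setting of [Z]. Let $1\le h_N\le N$ be integers and $\mathbb S_N=\mathbb Z^2\times(\mathbb Z/h_N\mathbb Z)$, with weights $\frac16$ and killing $N^{-2}$. Let $B_r$ be the Euclidean ball of radius $r$ and $\widetilde B_r$ its cable system. Let $M_r$ be the largest number of vertices in a component of $\{\varphi\ge0\}\cap\widetilde B_r$, so that connections must now stay in the ball. Set

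$$
\overline M_r=M_r/\mathbb E[M_r],\qquad K=\operatorname{cap}^{2r}(B_r)/\operatorname{cap}(B_r)\ge 1,
$$

where a superscript $2r$ indicates killing outside $B_{2r}$. When $K$ stays bounded, [Z, Theorem 1.1(i)] bounds both tails of $\overline M_r$ by $Ct^{-c}$, with constants depending on $K$. The following holds with no assumption on $K$.

**Theorem 1.4.** *There are absolute constants such that, for all $N$, $h_N$ and $1\le r\le N$:*

*(i) $\mathbb P(\overline M_r\ge t)\le2e^{-ct^2}$ for all $t\ge1$, and $\mathbb P(\overline M_r\ge t)\ge ce^{-Ct^2}$ for $1\le t\le c|B_r|/\mathbb E[M_r]$.*

*(ii) $\mathbb P(\overline M_r\le t^{-1})\le C\exp\{-c(\log t)^2/K\}$ for $1\le t\le\mathbb E[M_r]$.*

*(iii) If $h_N=1$, then $\mathbb P(\overline M_r\le t^{-1})\ge c\exp\{-C(\log t)^2/K\}$ for all $t\ge1$.*

In the planar case $K\asymp1\vee\log(N/r)$, so (ii) and (iii) describe both sides of Zhang's dichotomy by one formula. They show that the mass which escapes to $0$ when $K\to\infty$ sits at $\log(1/\overline M_r)\lesssim\sqrt K$.

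### 1.4 Organisation

Section 2 collects preliminaries. Section 3 treats crowns and Section 4 the spectral gap. They are combined in Section 5 to prove Theorem 1.1 and Corollary 1.2. Theorems 1.3 and 1.4 are proved in Sections 6 and 7. All constants $c,C$ are absolute and may change from line to line.

## 2 Setup and useful facts

### 2.1 Bridges

Let $X$ be the diffusion on $\widetilde G$. Call a diffusion $X'$ *admissible* if it is obtained by killing $X$ upon leaving a relatively compact open set, and possibly also upon hitting a finite set and at a constant rate per unit local time at one point. Its Green's function $g'$ is bounded. With $\ell^z_t$ denoting local time, its bridge measure is

$$
\mathsf P'_{y,z}=E'_y\Big[\int\delta_{X'[0,t]}\,d\ell^z_t\Big].
$$

It has mass $g'(y,z)$, and time reversal maps it to $\mathsf P'_{z,y}$. We write $\zeta$ for the duration of a path.

A stopping time $\tau$ is a.e. different from $\zeta$. On $\{\tau<\zeta\}$, the path consists of $X'[0,\tau]$ under $P'_y$, followed by a path with measure $\mathsf P'_{X'_\tau,z}$. Let $\tau'$ be a stopping time for the reversed path. Applying this property at both ends shows that, on $\{\tau+\tau'<\zeta\}$, the initial piece $\omega^+$, the reversed final piece $\omega^-$ and the middle $\omega^0$ have joint measure

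$$
P'_y(d\omega^+)\,P'_z(d\omega^-)\,\mathsf P'_{y',z'}(d\omega^0),\tag{2.1}
$$

where $y',z'$ are the terminal points of $\omega^+,\omega^-$.

A *symmetric bridge measure* is one of the form $\sum_{y,z}w(y)w(z)\mathsf P'_{y,z}$, with $X'$ admissible and $w\ge0$ finitely supported.

### 2.2 Isomorphisms

Let $\mathcal P$ be the union of the loop soup of intensity $\frac12$ on $\widetilde G$ and an independent random interlacement at level $u=a^2/2$. Clusters of a family of paths are defined through finite chains of intersecting ranges. We regard each atom of $\mu$ as an additional constant path, and write $\widehat M(\mathcal A)$ for the largest weight of a cluster of a family $\mathcal A$.

The total local time of $\mathcal P$ has the law of $\frac12(\varphi-a)^2$, and the clusters of $\mathcal P$ are the components of the set where it is positive [L, S1, DPR1]. The latter remains true after adding an independent bridge. In particular, $\widehat M(\mathcal P)$ has the law of $\widehat M^a$. When $a=0$, the signs of the clusters are independent and uniform given $|\varphi|$ [L, Proposition 2.1].

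The loop soup of an admissible $X'$ is a thinning of that of $X$. Its local time has the law of $\frac12\psi^2$, where $\psi$ is centred Gaussian with covariance $g'$ [LJ, FR]. Dynkin's isomorphism [MR, Chapter 8] states that, for bounded measurable $F$,

$$
\int\mathbb E\big[F(\tfrac12\psi^2+\ell(\omega))\big]\,\mathsf P'_{y,z}(d\omega)=\mathbb E\big[\psi_y\psi_zF(\tfrac12\psi^2)\big],\tag{2.2}
$$

where $\ell(\omega)$ is the local time field of $\omega$.

**Lemma 2.1.** *There are Poisson processes $\mathcal P_n$, coupled with $\mathcal P$, with the following properties. Their intensities are finite mixtures (possibly continuous) of symmetric bridge measures. Their paths are subpaths of distinct paths of $\mathcal P$. With probability tending to $1$, they induce the same partition of the atoms of $\mu$ as $\mathcal P$.*

*Proof.* Take a dense sequence $(x_i)$ in $\widetilde G$. The loop measure weighted by the local time $\ell^x$ is $\mathsf P_{x,x}$, with the root forgotten [LJ, FR]. Since $1/\ell=\int_0^\infty e^{-k\ell}dk$, the loops which visit $x_i$ and avoid $x_1,\dots,x_{i-1}$ have measure

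$$
\int_0^\infty e^{-k\ell^{x_i}}\,\mathsf P^{(i)}_{x_i,x_i}\,dk,
$$

where $\mathsf P^{(i)}$ refers to killing at $x_1,\dots,x_{i-1}$. The integrand is the bridge measure with additional killing at rate $k$ at $x_i$. Truncate to $i,k\le n$.

Next let $\Lambda$ be a compact connected set, with equilibrium measure $e_\Lambda$. By the last-exit decomposition, the interlacement trajectories which hit $\Lambda$, taken between their first and last visits, have intensity $u\sum_{y,z} e_\Lambda(y)e_\Lambda(z)\mathsf P_{y,z}$.

Among these loops and subpaths, keep those which stay in a relatively compact open set $U$. Any given finite chain in $\mathcal P$ is retained once $n$ and $\Lambda$, and then $U$, are large enough. ∎

### 2.3 Poisson processes

We use the multivariate Mecke formula and the FKG inequality [LP]. We also use the BK inequality [B]: the probability that an increasing event is witnessed by $k$ disjoint subfamilies is at most the $k$-th power of its probability.

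Finally, suppose that we explore the clusters of $\mathcal P_n$ met by given paths, up to times determined by the clusters found so far. Conditionally on this exploration, the remaining paths of $\mathcal P_n$ form a Poisson process, with intensity restricted to the paths that avoid the explored set.

## 3 Crowns

This section is deterministic. Let $\Gamma$ be a finite graph whose nodes carry weights in $[0,1)$. Write $\mu(\cdot)$ for the weight of a set, and call a set *light* if its weight is less than $1$. Let $W$ be the maximal number of disjoint connected sets of weight at least $1$.

For a set $H$ of nodes and $I\subseteq H$, define:

- $b(H)$, the total weight of the nodes, including those of $H$, which do not lie in a light component of $\Gamma\setminus H$;
- $f_H(I)$, the total weight of the light components of $\Gamma\setminus H$ adjacent to $I$.

Call $H$ a *$k$-crown* if $f_H(I)\ge k|I|$ for all $I\subseteq H$.

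**Proposition 3.1.**

*(i) There is a $6$-crown $H$ with $|H|\le2W$ and $b(\emptyset)\le10W+f_H(H)$.*

*(ii) There is a set of at most $5W$ nodes which contains every $3$-crown.*

The proof uses the following variant of the decomposition in [CFINZ], which we prove directly.

**Lemma 3.2.** *There is a set $H$ with $|H|\le W$ and $b(H)\le4W$.*

*Proof.* A maximum family as in the definition of $W$ extends to a partition of the non-light components of $\Gamma$ into connected sets $V_1,\dots,V_W$ of weight at least $1$. Choose such a partition minimising $\sum_k(\mu(V_k)-4)_+$. Call $V_k$ *large* if $\mu(V_k)\ge3$.

Fix a spanning tree of each large $V_k$. By maximality of $W$, every edge of this tree has exactly one light side. Orient the edge away from that side, and let $h_k$ be a sink. All branches of the tree at $h_k$ are then light. Let $H$ be the set of the $h_k$, and let $T$ be the subgraph induced by the union of all branches.

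Every component of $T$ is light. Otherwise, adding adjacent branches one at a time gives a connected union of branches with weight in $[1,2)$. Removing it leaves every $V_k$ connected and of weight at least $1$, which contradicts the maximality of $W$.

Let $P$ be a component of $T$ containing positive weight from some $V_k$ with $\mu(V_k)>4$. Suppose that $P$ is adjacent to a part $V_l$ which is not large. Moving $P$ into $V_l$ keeps all parts connected and of weight at least $1$, and leaves $\mu(V_l)<4$. It therefore decreases $\sum_k(\mu(V_k)-4)_+$, which is impossible. Hence $P$ is a light component of $\Gamma\setminus H$.

So a part of weight greater than $4$ contributes only $\mu(h_k)<1$ to $b(H)$. Every other part contributes at most $4$. ∎

*Proof of Proposition 3.1.* (i) Let $H$ minimise $b(H)+6|H|$. The minimum is at most $10W$ by Lemma 3.2. For $I\subseteq H$, the light components not adjacent to $I$ are unchanged when $I$ is put back, so

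$$
b(H\setminus I)\le b(H)+f_H(I).
$$

Minimality gives $f_H(I)\ge6|I|$. Taking $I=H$ gives the bound on $b(\emptyset)$.

(ii) Let $H^*$ minimise $b(H)+|H|$, so that $|H^*|\le5W$. Let $H$ be a $3$-crown and $I=H\setminus H^*$. Let $P$ be the union of the light components of $\Gamma\setminus H$ adjacent to $I$. Put $S=H^*\cap P$ and $H'=(H^*\setminus S)\cup I$.

Since $H\subseteq H'$ and $H'\cap P=\emptyset$, the set $P$ is a union of light components of $\Gamma\setminus H'$. Every other component of $\Gamma\setminus H'$ avoids $H^*$. Hence a node outside $P\cup I$ which lies in a light component for $H^*$ also does so for $H'$.

The nodes of $P\cup I$ which lie in light components for $H^*$ have total weight at most $|S|+|I|$. Indeed, the components of $P$ meeting $S$ weigh at most $|S|$ in total, and every other node of $P\cup I$ is connected to $I$ in $\Gamma\setminus H^*$. As $\mu(P)\ge3|I|$, we get

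$$
b(H')+|H'|\le\big(b(H^*)+|S|+|I|-3|I|\big)+\big(|H^*|-|S|+|I|\big)=b(H^*)+|H^*|-|I|.
$$

Therefore $I=\emptyset$. ∎

## 4 A spectral gap for paths

In this section and the next, we fix $a$ and $\mu$ and assume that

$$
\delta=\mathbb P\big(\widehat M(\mathcal P)<1\big)>0 .
$$

In particular, all atoms of $\mu$ are light. Put $q=1+\delta^3/16$.

Let $\mathcal P^1,\mathcal P^2,\dots$ be independent copies of $\mathcal P$. For a path $\omega$, set $T_0=0$ and

$$
T_k=\inf\big\{t\in[T_{k-1},\zeta]:\widehat M\big(\mathcal P^k\cup\{\omega[T_{k-1},t]\}\big)\ge1\big\},
$$

with $\inf\emptyset=\infty$. Let $\mathsf n(\omega)$ be the number of $k\ge1$ with $T_k<\infty$, and let $v(\omega)=\mathbb E[q^{\mathsf n(\omega)}]$.

**Proposition 4.1.** *Let $X^1,\dots,X^j$ be admissible, with Green's functions $g^i$ and bridge measures $\mathsf P^i_{y,z}$. For a finite measure $\alpha$ on $\widetilde G^j$, put $\|\alpha\|^2=\iint\prod_ig^i(y_i,z_i)\,\alpha(dy)\alpha(dz)$. Then, for all finite measures $\alpha,\beta$,*

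$$
\iint\prod_{i=1}^j\mathsf P^i_{y_i,z_i}[v]\;\alpha(dy)\,\beta(dz)\le2^j\|\alpha\|\,\|\beta\| .
$$

*Proof.* First consider one admissible diffusion $X'$. Split $\mathcal P$ into the loop soup of $X'$ and an independent remainder. Write its total local time as $\frac12\psi^2+\ell''$, with $\psi$ as in (2.2) and independent of $\ell''$. Let $E$ be the event that $\{\frac12\psi^2+\ell''>0\}$ has a component of weight at least $1$. Then $\mathbb P(E)=1-\delta$. Applying (2.2) conditionally on $\ell''$ gives

$$
(\mathsf P'_{y,z}\otimes\mathbb P)(T_1<\infty)=\mathbb E[\psi_y\psi_z1_E].\tag{4.1}
$$

Let $\mathcal H$ be the closed linear span of $\psi$ in $L^2$, and let $\Pi$ be the orthogonal projection onto it. The operator $\mathsf A\xi=\Pi(1_E\xi)$ on $\mathcal H$ is self-adjoint and non-negative. A unit vector $\xi\in\mathcal H$ is standard normal, so $\mathbb P(|\xi|\le\delta/2)\le\delta/2$. Hence $\mathbb E[\xi^21_{E^c}]\ge\delta^3/8$, and

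$$
\|\mathsf A\|\le\theta:=1-\delta^3/8 .
$$

Let $\mathsf k(y,\cdot)$ be the sub-probability law of $X'_{T_1}$ for the diffusion started at $y$, averaged over $\mathcal P^1$. By the Markov property and (4.1),

$$
\int\mathsf k(y,dy')\,g'(y',z)=\langle\mathsf A\psi_y,\psi_z\rangle\qquad\text{for all }z.
$$

This says that $\mathsf A\psi_y=\int\mathsf k(y,dy')\psi_{y'}$; the integral converges because $g'$ is bounded. Iterating,

$$
(\mathsf P'_{y,z}\otimes\mathbb P)(\mathsf n\ge k)=\int\mathsf k^k(y,dy')\,g'(y',z)=\langle\mathsf A^k\psi_y,\psi_z\rangle .
$$

It follows that $\mathsf P'_{y,z}[v]=\langle\mathsf B\psi_y,\psi_z\rangle$, where $\mathsf B=1+(q-1)\sum_{k\ge1}q^{k-1}\mathsf A^k$. Since $1-q\theta\ge q-1$, we have $\|\mathsf B\|\le2$.

For $j$ diffusions, work in the tensor product of the spaces $\mathcal H^i$. The vector $\Psi_\alpha=\int\bigotimes_i\psi^i_{y_i}\,\alpha(dy)$ has norm $\|\alpha\|$. The quantity to be bounded equals $\langle(\bigotimes_i\mathsf B^i)\Psi_\alpha,\Psi_\beta\rangle$. ∎

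The function $v$ controls the weight which a path collects from light clusters.

**Lemma 4.2.** *Condition on an exploration of $\mathcal P_n$ as in Section 2.3. Let $\omega_1,\dots,\omega_j$ be paths determined by it, and let $\mathsf R$ be the total weight of the unexplored light clusters which they meet. Then the conditional expectation of $q^{\mathsf R/2}$ is at most $\prod_iq^{1/2}v(\omega_i)$.*

*Proof.* We follow the paths in turn, exploring all clusters that we meet. By successive conditioning it suffices to treat one path $\omega$.

Put $S_0=0$. Let $S_k\in[S_{k-1},\zeta]\cup\{\infty\}$ be the first time at which the light clusters newly discovered in the $k$-th stage weigh at least $1$. The clusters are finitely many disjoint compact sets, so they are discovered one at a time. A completed stage thus collects weight less than $2$. If $m$ stages are completed, then $\mathsf R\le2m+1$.

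Write $v(t)=v(\omega[t,\zeta])$, and let $T(t)$ be the time $T_1$ for the path started at time $t$. A later start can only delay every $T_k$, so $v(t)$ is non-increasing. The same is true of $\bar v$, defined by $\bar v(t)=qv(t)$ for $t\le\zeta$ and $\bar v(\infty)=1$. Conditioning on the first copy of $\mathcal P$ gives $v(t)=\mathbb E[\bar v(T(t))]$.

Given the first $k-1$ stages, the unexplored paths can be coupled with a copy of $\mathcal P$ so as to be subpaths of its paths. In this coupling $S_k\ge T(S_{k-1})$. Hence the conditional expectation of $\bar v(S_k)$ is at most $v(S_{k-1})$. The process equal to $q^kv(S_k)$ for $k\le m$, and to $q^m$ afterwards, is therefore a supermartingale. This gives $\mathbb E[q^m]\le v(\omega)$. ∎

## 5 Proof of Theorem 1.1 and Corollary 1.2

Let $D$ be the total weight of all clusters of $\mathcal P$ that have weight at least $1$. Theorem 1.1 will follow from the next estimate.

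**Proposition 5.1.** *For all $t\ge0$, we have $\mathbb P(D\ge t)\le3\exp\{-10^{-4}\delta^5t\}$.*

To a finite family of paths we associate its intersection graph. The nodes are the paths, with weight $0$, and the atoms of $\mu$, with their weights. The neighbours of an atom are pairwise adjacent. So an atom $x\in H$ has $f_H(\{x\})<1$, and $3$-crowns consist of paths only.

**Lemma 5.2.** *Let $\mathsf P^1,\dots,\mathsf P^j$ be symmetric bridge measures. View $H=\{\omega_1,\dots,\omega_j\}$ as a set of nodes in the graph of $\mathcal P_n\cup H$. Then*

$$
\int\mathbb E\big[q^{f_H(H)/2};\,H\text{ is a $6$-crown}\big]\prod_i\mathsf P^i(d\omega_i)\le6^j\int\mathbb P(H\text{ is a $3$-crown})\prod_i\mathsf P^i(d\omega_i).
$$

*Proof.* The components of the graph with $H$ removed are the clusters of $\mathcal P_n$. We identify subsets of $H$ with sets of indices. Say that $J\subseteq H$ is *rich* if $f_H(I)\ge6|I|$ for all $I\subseteq J$. If $J$ and $J^c$ are both rich, then $H$ is a $3$-crown, because one of them contains at least half of any given $I$.

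*Step 1: two sweeps.* The *forward sweep* treats $i=1,\dots,j$ in order. It follows $\omega_i$ until the first time $\tau_i$ at which the light clusters met by $\omega_i$, and not met earlier in the sweep, weigh at least $6$. If this never happens, it follows the whole path and sets $\tau_i=\infty$. The light clusters met by the sweep weigh at most $7j$ in total. Any set of indices on which $\tau_i<\infty$ is rich.

The *backward sweep* applies the same rule to the reversed paths, ignoring the forward sweep, and yields times $\tau_i'$.

Suppose that $\{i:\tau_i+\tau'_i<\zeta_i\}=J$. The two sweeps then cover the paths indexed by $J^c$, and leave a middle piece $\omega_i^0$ of each $\omega_i$ with $i\in J$. Hence

$$
f_H(H)\le14j+\mathsf R,
$$

where $\mathsf R$ is the weight of the light clusters met only by the middle pieces.

*Step 2: the middle pieces.* Fix $J$ and the paths. Explore the clusters of $\mathcal P_n$ met by the whole paths indexed by $J^c$, and by the swept ends of the paths indexed by $J$. This exploration determines the event

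$$
E_J=\{J^c\text{ is rich}\}\cap\{\tau_i+\tau_i'<\zeta_i\text{ for all }i\in J\},
$$

as well as the middle pieces. Apply Lemma 4.2 and use $q^{15/2}\le2$. The left-hand side in the statement is then at most

$$
2^j\sum_J\int\mathbb E\Big[1_{E_J}\prod_{i\in J}v(\omega^0_i)\Big]\prod_i\mathsf P^i(d\omega_i).\tag{5.1}
$$

*Step 3: reflection.* Now fix $\mathcal P_n$ and $(\omega_i)_{i\notin J}$, with $J^c$ rich. Let $X^i$ and $w_i$ be the diffusion and the measure defining $\mathsf P^i$. Run the forward sweep with $\omega_i$, $i\in J$, replaced by independent diffusions $X^i$ started from $w_i$. Let $\alpha$ be the resulting measure of $(X^i_{\tau_i})_{i\in J}$, on the event that all these times are finite. Define $\beta$ in the same way, with the paths indexed by $J^c$ reversed.

Given the earlier paths, $\tau_i$ is a stopping time for $\omega_i$, and $\tau_i'$ is one for its reversal. Moreover, $\tau_i$ depends on the earlier paths of $J$ only through their initial pieces, and $\tau_i'$ only through their final pieces. Applying (2.1) to each $i\in J$, from last to first, gives

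$$
\int1_{E_J}\prod_{i\in J}v(\omega_i^0)\,\mathsf P^i(d\omega_i)=\iint\prod_{i\in J}\mathsf P^i_{y_i,z_i}[v]\;\alpha(dy)\beta(dz)\le2^{|J|}\|\alpha\|\,\|\beta\|,
$$

by Proposition 4.1.

Read (2.1) in the other direction, with $1$ in place of $v$. It shows that $\|\alpha\|^2$ is the $\prod_{i\in J}\mathsf P^i$-measure of a set of configurations on which $\tau_i<\infty$ for all $i\in J$. So $\|\alpha\|^2$ is at most the measure of $\{J\text{ is rich}\}$. The same bound holds for $\|\beta\|^2$, since richness does not depend on the direction of the paths.

The term indexed by $J$ in the sum in (5.1) is thus at most

$$
2^{|J|}\int\mathbb P(H\text{ is a $3$-crown})\prod_i\mathsf P^i(d\omega_i).
$$

As $\sum_J2^{|J|}=3^j$, the lemma follows. ∎

*Proof of Proposition 5.1.* By Lemma 2.1, it suffices to prove the bound for the clusters of $\mathcal P_n$. We apply Section 3 to the intersection graph of $\mathcal P_n$, for which $D=b(\emptyset)$.

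Disjoint connected sets of nodes of weight at least $1$ give disjoint witnesses for $\{\widehat M(\mathcal P_n)\ge1\}$. The BK inequality therefore gives

$$
\mathbb P(W\ge k)\le(1-\delta)^k\le e^{-\delta k},\qquad\text{and hence}\qquad\mathbb E[e^{\delta W/2}]\le2 .
$$

The intensity of $\mathcal P_n$ is a mixture of symmetric bridge measures. Apply the Mecke formula on both sides of Lemma 5.2, and then Proposition 3.1(ii), to get

$$
\mathbb E\Big[\sum_{H\text{ a $6$-crown},\,|H|=j}q^{f_H(H)/2}\Big]\le6^j\,\mathbb E\big[\#\{3\text{-crowns of size }j\}\big]\le6^j\,\mathbb E\binom{5W}{j}.
$$

Let $k=\lfloor10^{-4}\delta^4t\rfloor$. If $W\le k$ and $D\ge t$, Proposition 3.1(i) provides a $6$-crown with $|H|\le2k$ and $f_H(H)\ge t/2$. For $j\le2k$ we have $6^j\le(60/\delta)^{2k}(\delta/10)^j$. Consequently,

$$
\begin{aligned}
\mathbb P(D\ge t)&\le e^{-\delta(k+1)}+q^{-t/4}(60/\delta)^{2k}\,\mathbb E\big[(1+\delta/10)^{5W}\big]\\
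&\le e^{-\delta(k+1)}+2\exp\{-\delta^3t/68+120k/\delta\},
\end{aligned}
$$

where we used $\log q\ge\delta^3/17$. Both exponentials are at most $\exp\{-10^{-4}\delta^5t\}$. ∎

*Proof of Theorem 1.1.* Let $m=\mathbb E[\widehat M^a]$. For $s>0$, let $\delta(s)=\mathbb P(\widehat M^a<s)$. If $\delta(s)>0$, Proposition 5.1 applied to $\mu/s$ gives

$$
\mathbb P(\widehat M^a\ge ts)\le3\exp\{-10^{-4}\delta(s)^5t\},\qquad t\ge1 .
$$

Markov's inequality gives $\delta(2m)\ge\frac12$, so the choice $s=2m$ yields the upper tail. Integrating in $t$ gives $m\le Cs\,\delta(s)^{-5}$. Thus $\delta(s)\le(Cs/m)^{1/5}$, which is the lower tail. ∎

*Proof of Corollary 1.2.* (i) Almost surely, $\{\varphi\ge a\}$ and $\{\varphi>a\}$ connect the same vertices. The largest weight of a component of $\{\varphi<a\}$ has the law of $M^{-a}$, and $M^{-a}\le M^a$ when $a\le0$. Hence, for $s\geq 0$,

$$
\tfrac12\mathbb P(\widehat M^a>s)\le\mathbb P(M^a>s)\le\mathbb P(\widehat M^a>s).
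$$

In particular, the two means agree up to a factor $2$. Both bounds now follow from (1.1).

(ii) We have $M=Y_\tau$, where $\tau$ is the index of the first positive cluster. It is geometric with parameter $\frac12$ and independent of $(Y_i)$. Subsequential limits $(y_i)$ exist by Markov's inequality, and $y_1>0$ a.s. by (1.1). The limit of $M/\mathbb E[M]$ is $y_\tau$, which vanishes exactly when $\tau>\mathcal N$. ∎

**Remark 5.3.**

1) Take $\mathbb Z$ with unit killing, $a=0$, and the counting measure of $\{1,\dots,n\}$. Connection probabilities decay exponentially, so $\mathbb E[\widehat M^0]\le C\log n$. By FKG, $\mathbb P(\widehat M^0=n)\ge c^n$. No universal upper tail can therefore be smaller than $e^{-Ct\log t}$.

2) In Theorem 1.3 with $\sigma\to0$, the ratio $\widehat M^0/\mathbb E[\widehat M^0]$ converges in law to $\sqrt{\pi/2}\,|Z|$. So the exponent $\frac15$ cannot be replaced by one larger than $1$.

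3) On a general graph, connections cannot be confined to the support of $\mu$. Give the complete graph on $n$ vertices conductances $\varepsilon/n$. Join each vertex, by a very large conductance, to an extra vertex $o$ with unit killing. The clusters inside the complete graph are then those of an Erdős–Rényi graph with mean degree close to $2\varepsilon\varphi_o^2$. They contain a giant component with a small positive probability, and are otherwise of size $o(n)$.

4) The proof only needs $\mathcal P$ to contain a loop soup of intensity $\frac12$. Thus (1.1) also holds for loop soup clusters at every intensity $\ge\frac12$.

## 6 Gaussian domination and the limit law

In this section $a=0$. Let

$$
S=\int\operatorname{sgn}(\varphi)\,d\mu=\sum_i\varepsilon_iY_i,\qquad V=\iint\rho\,d\mu\,d\mu ,
$$

where the signs $\varepsilon_i$ are independent and uniform given $|\varphi|$. We start with an analogue of Newman's inequality for the Ising model [N].

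**Lemma 6.1.** *For $\lambda,s>0$, we have $\mathbb E[\cosh(\lambda S)]\le e^{\pi\lambda^2V/4}$ and $\mathbb P(\widehat M^0\ge s)\le2e^{-s^2/(\pi V)}$.*

*Proof.* Given $x_1,\dots,x_{2k}$, let $E$ be the event that every cluster contains an even number of them, counted with multiplicity. This event and the variables $|\varphi_{x_i}|$ are increasing functions of the loop soup. Averaging over the signs and using FKG,

$$
\mathbb E\Big[\prod_i\hat\varphi_{x_i}\Big]=\mathbb E\Big[1_E\prod_i|\hat\varphi_{x_i}|\Big]\ge\Big(\frac2\pi\Big)^k\mathbb P(E)=\Big(\frac2\pi\Big)^k\mathbb E\Big[\prod_i\operatorname{sgn}\varphi_{x_i}\Big].
$$

So the even moments of $S$ are bounded by those of a centred Gaussian with variance $\pi V/2$, which proves the first claim. For the second, note that

$$
\mathbb E[\cosh(\lambda S)\mid|\varphi|]=\prod_i\cosh(\lambda Y_i)\ge\tfrac12e^{\lambda Y_1},
$$

and optimise over $\lambda$. ∎

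*Proof of Theorem 1.3.* Here $V=\bar\rho$. Put $\rho_x=\int\rho_{xy}\,\mu(dy)$. Note that $\vartheta(Z)$ is the conditional expectation, given $Z$, of $\operatorname{sgn}(\sqrt{\bar\rho}Z+\sqrt{1-\bar\rho}Z')$, where $Z'$ is an independent standard normal variable. The arcsine formula for Gaussian signs gives

$$
\mathbb E\big[(S-\vartheta(Z))^2\big]=\frac2\pi\Big(\iint\arcsin\rho\,d\mu\,d\mu-2\int\arcsin\rho_x\,\mu(dx)+\arcsin\bar\rho\Big).
$$

For $s,s'\in[0,1]$ we have $|\arcsin s-\arcsin s'|\le C(|s-s'|+\sqrt{s'|s-s'|})$. Taking $s'=\bar\rho$ yields

$$
\mathbb E\big[(S-\vartheta(Z))^2\big]\le C\bar\rho(\Delta+\sqrt\Delta)=o(\bar\rho).\tag{6.1}
$$

Next we show that $|Z|$ is nearly determined by $|\varphi|$. Let $U=1+\bar\rho^{-1}\int(\hat\varphi^2-1)\,d\mu$. By Wick's formula and $\int\rho_x^2\,d\mu\ge\bar\rho^2$,

$$
\mathbb E[(U-Z^2)^2]=\frac2{\bar\rho^2}\Big(\iint\rho^2\,d\mu\,d\mu-2\int\rho_x^2\,d\mu+\bar\rho^2\Big)\le2\Delta^2 .
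$$

Concavity gives $|\vartheta(z')-\vartheta(z)|\le\vartheta(z)|z'/z-1|$ for $z>0$ and $z'\ge0$. Also $\mathbb E[\vartheta(Z)^2]\le\bar\rho$. Together with (6.1), these facts show that

$$
\bar\rho^{-1/2}\big(|S|-\vartheta(\sqrt{U_+})\big)\to0\quad\text{in probability.}
$$

Let $S'$ be obtained from $S$ by resampling all the signs. Since $U$ is a function of $|\varphi|$, we get $(S^2-S'^2)/\bar\rho\to0$ in probability. By Lemma 6.1, the convergence also holds in $L^2$. With $Q=\sum_iY_i^2$,

$$
\mathbb E[(S^2-S'^2)^2]=4\,\mathbb E\Big[Q^2-\sum_iY_i^4\Big]\ge4\,\mathbb E[Q(Q-Y_1^2)]\ge4\,\mathbb E[(Q-Y_1^2)^2].
$$

Hence $\mathbb E[Q-Y_1^2]=o(\bar\rho)$. This quantity equals $\mathbb E[(S-\varepsilon_1Y_1)^2]$ and bounds $\mathbb E[Y_2^2]$. Since $|M-(\varepsilon_1Y_1)_+|\le Y_2$, the first claim follows from (6.1). Finally,

$$
\mathbb E[\vartheta(Z)_+]=\mathbb P(|Z'|\le\sigma Z)=\tfrac1\pi\arctan\sigma\asymp\sqrt{\bar\rho},
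$$

which gives the asymptotics of $\mathbb E[M]$. ∎

## 7 Sharp tails on slabs

Write $h=h_N$, $g_N=g(0,0)$ and $\log^\star=1\vee\log$, and set

$$
F(r)=r\wedge\frac h{\log^\star(N/r)},\qquad F^R(r)=r\wedge\frac h{\log^\star(R/(r\vee h))}.
$$

Let $M_r^b$ be the analogue of $M_r$ at level $b$, and let $\mathbb P^R$ be the law of the field killed outside $B_R$. Decompose $\varphi=\psi^R+\eta^R$ into the killed field and its independent harmonic part. Killing cables play no role in connections between vertices, and we ignore them. We use the following known estimates, valid for $1\le r\le R\le CN$.

**(a)** [RZ], restated in [Z, Section 2]. For $\|x-y\|\le CN$ we have $g(x,y)\asymp1/F(\|x-y\|\vee1)$. For $x,y\in B_R$ we have $g^{2R}(x,y)\asymp1/F^R(\|x-y\|\vee1)$. Moreover, $\operatorname{cap}(B_r)\asymp F(r)$ and $\operatorname{cap}^{2R}(B_r)\asymp F^R(r)$. In particular, $K\asymp(r\wedge h)/F(r)$.

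**(b)** [Z, Corollary 3.3 and Lemma 3.4]. We have $\mathbb E[M_r]\asymp|B_r|/\sqrt{g_NF(r)}$. For $0<b\le\sqrt{g_N}$,

$$
\mathbb P\big(M_r^{-b}\ge cb|B_r|/\sqrt{g_N}\big)\ge c,\qquad\mathbb P^{2r}\big(M_r\ge c|B_r|/\sqrt{g_N(r\wedge h)}\big)\ge c .
$$

**(c)** [Z, Lemma 4.3 and proof of Lemma 5.2]. On $B_r$, the variance of $\eta^{4r}$ is at most $C/F(r)$, and $\mathbb E[\max_{B_r}|\eta^{4r}|]\le CF(r)^{-1/2}$.

**(d)** [DPR1, Theorem 3.7]. Under $\mathbb P^R$, for $b\ge0$ and $s>0$, the cluster of $x$ in $\{\varphi\ge b\}$ has killed capacity at least $s$ with probability at most $C(g^R(x,x)s)^{-1/2}e^{-cb^2s}$.

We also use the following consequence of the Cameron–Martin formula and the Cauchy–Schwarz inequality. For an event $E$ depending on the field on the edges of $B_r$, and for $b\in\mathbb R$,

$$
\mathbb P(\varphi+b\in E)\ge\mathbb P(\varphi\in E)^2e^{-b^2\operatorname{cap}(B_r)}.\tag{7.1}
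$$

The same holds for killed fields, with the killed capacity.

*Proof of Theorem 1.4(i).* Let $\mu$ be the counting measure of $B_r$. Then $M_r\le\widehat M^0$. By (a) and (b),

$$
V\le C|B_r|^2/(g_NF(r))\le C\,\mathbb E[M_r]^2 .
$$

The upper bound follows from Lemma 6.1. For the lower bound, apply (b) with $b=CtF(r)^{-1/2}$, which is at most $\sqrt{g_N}$ in the stated range. Then shift the level back to $0$ using (7.1). ∎

For (ii), we decompose the field in disjoint balls, as in [DPR2, Z], and control the harmonic parts jointly, following an idea of Sznitman [S2].

*Proof of Theorem 1.4(ii).* We may assume that $t\ge C_1$ and $(\log t)^2\ge C_1K$ for a large constant $C_1$, since otherwise the bound is trivial. Set

$$
L=t^{1/8},\qquad r_0=r/L,\qquad R=r/\sqrt L,\qquad s=c|B_{r_0}|/\sqrt{g_N(r_0\wedge h)},
$$

with $c$ as in (b). As $t\le|B_r|\le Cr^3$, the scale $r_0$ is large. Also $\mathbb E[M_r]/s\le CL^3\sqrt K<t$. It therefore suffices to bound $\mathbb P(M_r<s)$.

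Define $b>0$ by $b^2=\log L/(2\operatorname{cap}^{4R}(B_{r_0}))$. The largest component of $\{\varphi\ne0\}\cap\widetilde B_{r_0}$ is increasing in the loop soup. Together with (b) and symmetry, this gives $\mathbb P^{4R}(M_{r_0}\ge s)\ge c$. By (7.1),

$$
\mathbb P^{4R}(M^b_{r_0}\ge s)\ge cL^{-1/2}.\tag{7.2}
$$

We claim that $F^{2R}(r_0)\le C(r\wedge h)/\log L$. If $r_0\le(r\wedge h)L^{-1/4}$, this is clear. Otherwise $h<r$ and $R/(r_0\vee h)\ge L^{1/4}$, and it follows from the definition of $F^{2R}$. Hence

$$
b^2\ge c\max\Big\{\frac{\log L}{r_0},\frac{(\log L)^2}{r\wedge h}\Big\},\qquad\text{whereas}\qquad\frac1{F(R)}\le\frac1{r_0}+C\,\frac{K+\log L}{r\wedge h}.
$$

So $b^2F(r)\ge c(\log t)^2/K$, and $b^2F(R)$ is as large as we wish if $C_1$ is large.

Let $x_1,\dots,x_n$ be the points of a horizontal square grid of mesh $10\lceil R\rceil$ in $B_{r/2}$, so that $n\asymp L$. In each ball $B(x_i,4R)$, write $\varphi=\psi^i+\eta$. The killed fields $\psi^i$ are independent of each other and of the harmonic part $\eta$. Define

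$$
\Xi=\max\Big\{-\frac1{|I|}\sum_{i\in I}\eta_{y_i}:\ |I|\ge n/2,\ y_i\in B(x_i,r_0)\Big\}.
$$

By (c), $\mathbb E[\Xi]\le CF(R)^{-1/2}\le b/2$. For $i\ne j$, the covariance of $\eta_{y_i}$ and $\eta_{y_j}$ is $g(y_i,y_j)$. By (a) and (c), each average in the definition of $\Xi$ has variance at most

$$
\frac C{n^2}\sum_{i,j}\Big(\frac1{\|x_i-x_j\|\vee R}+\frac1h\log^\star\frac N{\|x_i-x_j\|\vee R}\Big)\le\frac C{F(r)}.
$$

The Borell–TIS inequality gives $\mathbb P(\Xi\ge b)\le e^{-cb^2F(r)}$.

On $\{\Xi<b\}$, we have $\eta\ge-b$ throughout at least $n/2$ of the balls $B(x_i,r_0)$. By (7.2), each of these balls independently contains a cluster of $\{\varphi\ge0\}$ of volume at least $s$ with probability at least $cL^{-1/2}$. Therefore

$$
\mathbb P(M_r<s)\le e^{-c(\log t)^2/K}+e^{-c\sqrt L},
$$

which proves (ii). ∎

*Proof of Theorem 1.4(iii).* By monotonicity we may assume that $t$ is large. For $h=1$ we have $K\asymp1/F(r)=\log^\star(N/r)$ and $g_N\le CK\log^\star r$. Thus $\mathbb E[M_r]\ge cr^2/\sqrt{\log^\star r}$. Let $L=t^2$ and $b=C_2\log L$, with $C_2$ large. We claim that

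$$
\mathbb P^{4r}\big(M_r^b\ge\mathbb E[M_r]/t\big)\le\tfrac12 .\tag{7.3}
$$

If $r\le4L$, a union bound shows that the killed field is below $b$ at all vertices of $B_r$ with probability at least $\frac12$. So assume that $r>4L$, and let $r_0=r/L$.

First consider the components of $\{\varphi\ge b\}\cap\widetilde B_r$ with diameter at most $r_0$. Two points lie in the same sign cluster with probability $\frac2\pi\arcsin\rho_{xy}\le\rho_{xy}$ [L, Proposition 5.2]. By (a), the expected sum of the squared volumes of these components is at most $Cr^2r_0^2\log L/\log r$. The probability that one of them has volume at least $\mathbb E[M_r]/t$ is thus at most $Ct^2L^{-2}\log L\le\frac14$.

A component of larger diameter contains $m\asymp r_0$ vertices whose projections on one coordinate axis are consecutive integers. By (a), the uniform measure on these vertices has energy at most $C\log L$. So the component has killed capacity at least $c/\log L$. By (d), the expected total volume of such components is at most

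$$
Cr^2\sqrt{\log L/\log r}\;e^{-cb^2/\log L}.
$$

For large $C_2$ this is less than $\mathbb E[M_r]/(4t)$, and (7.3) follows from Markov's inequality.

By (c), with probability at least $\frac12$ we have $\eta^{4r}\le C\sqrt K$ on $B_r$, independently of $\psi^{4r}$. Hence (7.3) gives

$$
\mathbb P\big(M_r^{\,b+C\sqrt K}<\mathbb E[M_r]/t\big)\ge\tfrac14 .
$$

Since $\operatorname{cap}(B_r)\asymp1/K$, shifting the level back to $0$ by (7.1) costs a factor of at least $c\exp\{-C(\log t)^2/K\}$. ∎

**Remark 7.1.** Let $\mu$ be uniform on $B_r$, and write $g(x,y)=g^{4r}(x,y)+\operatorname{Cov}(\eta^{4r}_x,\eta_y^{4r})$. By (a), the first term has $L^2(\mu\otimes\mu)$-norm at most $C/(r\wedge h)$. By the gradient estimate [Z, Proposition 4.2], the second term varies by at most $C/(r\wedge h)$ over $B_r\times B_r$. The mean of $g$ is of order $1/F(r)$, so $\Delta\le C/K$. Thus Theorem 1.3 applies whenever $K\to\infty$, which is condition (AntiCon) of [Z].

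## References

[B] J. van den Berg. A note on disjoint-occurrence inequalities for marked Poisson point processes. *J. Appl. Probab.* 33, 1996.

[CD1] Z. Cai and J. Ding. Incipient infinite clusters and volume growth for Gaussian free fields and loop soups on metric graphs. arXiv:2412.05709.

[CD2] Z. Cai and J. Ding. Scaling limit of critical loop soup clusters in three, four, and five dimensions. arXiv:2609.08702.

[CFINZ] K. Casel, T. Friedrich, D. Issac, A. Niklanovits and Z. Zeif. Balanced crown decomposition for connectivity constraints. arXiv:2011.04528.

[DPR1] A. Drewitz, A. Prévost and P.-F. Rodriguez. Cluster capacity functionals and isomorphism theorems for Gaussian free fields. *Probab. Theory Related Fields* 183, 2022.

[DPR2] A. Drewitz, A. Prévost and P.-F. Rodriguez. Cluster volumes for the Gaussian free field on metric graphs. arXiv:2412.06772.

[DPR3] A. Drewitz, A. Prévost and P.-F. Rodriguez. Fractal dimension of critical Gaussian free field sign clusters. arXiv:2610.03703.

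[FR] P. Fitzsimmons and J. Rosen. Markovian loop soups: permanental processes and isomorphism theorems. *Electron. J. Probab.* 19, 2014.

[H] T. Hutchcroft. Power-law bounds for critical long-range percolation below the upper-critical dimension. *Probab. Theory Related Fields* 181, 2021.

[L] T. Lupu. From loop clusters and random interlacements to the free field. *Ann. Probab.* 44, 2016.

[LJ] Y. Le Jan. *Markov Paths, Loops and Fields.* Springer, 2011.

[LP] G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2018.

[MR] M. B. Marcus and J. Rosen. *Markov Processes, Gaussian Processes, and Local Times.* Cambridge University Press, 2006.

[N] C. M. Newman. Inequalities for Ising models and field theories which obey the Lee–Yang theorem. *Comm. Math. Phys.* 41, 1975.

[RZ] P.-F. Rodriguez and W. Zhang. On cable-graph percolation between dimensions 2 and 3. Preprint, 2025.

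[S1] A.-S. Sznitman. An isomorphism theorem for random interlacements. *Electron. Commun. Probab.* 17, 2012.

[S2] A.-S. Sznitman. Disconnection and level-set percolation for the Gaussian free field. *J. Math. Soc. Japan* 67, 2015.

[Z] W. Zhang. The fate of universal tightness for critical Gaussian free field clusters. arXiv:2611.37885.
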